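\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\us}{\overline{u}}
\newcommand{\vs}{\overline{v}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Optimal rates for the Peierls-Nabarro model]{Optimal rates of convergence from the Peierls-Nabarro model to the dislocation continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
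\subjclass[2020]{35R09, 35R11, 35B25, 74E15}
\keywords{Peierls-Nabarro model, dislocation dynamics, error estimates, complex Burgers equation}

\begin{document}

\begin{abstract}
Patrizi and Sangsawang proved that the one-dimensional Peierls-Nabarro model, with about $1/\ep$ equally oriented dislocations at mutual distance $1/\delta$, converges locally uniformly to Head's equation for the dislocation continuum. We determine the rate of this convergence. Under their assumptions on the potential, the error is $O(\ep+\delta)$ for all monotone $C^{1/2}$ data, uniformly in space and for all times. For smooth even potentials, including the classical one, it is $O(\ep+\delta^2)$ for all monotone $C^{2/3}$ data. Rougher data, even discontinuous ones, are also covered. We prove matching lower bounds, and we show that the estimates fail without monotonicity.
\end{abstract}
\maketitle

\section{Introduction}

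We estimate the distance between the solution $u^\ep$ of the rescaled Peierls-Nabarro model
\begin{equation}\label{PN}
\begin{cases}
\delta\p_tu^\ep=\I[u^\ep]-\dfrac1\delta W'\Big(\dfrac{u^\ep}{\ep}\Big)&\text{in }(0,+\infty)\times\R\\
u^\ep(0,\cdot)=u_0&\text{on }\R
\end{cases}
\end{equation}
and the solution $\us$ of
\begin{equation}\label{lim}
\p_t\us=c_0|\p_x\us|\,\I[\us]\quad\text{in }(0,+\infty)\times\R,\qquad \us(0,\cdot)=u_0.
\end{equation}
The parameters $\ep,\delta>0$ are independent, and
$$\I[v](x)=-(-\Delta)^{\frac12}v(x)=\frac1\pi PV\int_\R\frac{v(y)-v(x)}{(y-x)^2}\,dy.$$
Throughout the paper the potential satisfies, for some $0<\beta<1$,
\begin{equation}\label{W}
\begin{cases}
W\in C^{2,\beta}(\R)\text{ is $1$-periodic},\quad \alpha:=W''(0)>0,\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z.
\end{cases}
\end{equation}
The mobility is $c_0=(\int_\R(\phi')^2)^{-1}$, where $\phi$ is the layer solution:
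\begin{equation}\label{phi}
\I[\phi]=W'(\phi),\quad\phi'>0,\quad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1.
\end{equation}

For non-decreasing data, \eqref{lim} is the integrated form of Head's equation \cite{H}. Patrizi and Sangsawang \cite[Theorem 1.1]{ps} proved that if $u_0\in C^{1,1}(\R)$ is non-decreasing, then $u^\ep\to\us$ locally uniformly as $\ep,\delta\to0$. Their argument is by contradiction and gives no rate.

The rate turns out to depend on the symmetry of the potential. We use an exponent $q\in\{1,2\}$, with the following convention:
\begin{center}
\emph{$q=1$ is allowed for every $W$ satisfying \eqref{W};\\
$q=2$ is allowed if, in addition, $W$ is even and of class $C^\infty$.}
\end{center}
Let $[u]_\gamma=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\gamma$ and
$$\E=\sup_{t\ge0}\|u^\ep(t,\cdot)-\us(t,\cdot)\|_{L^\infty(\R)}.$$

\begin{thm}\label{main}
There is a constant $C$, depending only on $W$, such that for every bounded non-decreasing $u_0$ and all $\ep,\delta>0$,
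\begin{equation}\label{est1}
\E\le C\Big(\ep+\delta^q\,[u_0]_{q/(q+1)}^{q+1}\Big).
\end{equation}
More generally, $\E\le C(\ep+\Omega)$, where
\begin{equation}\label{est2}
\Omega=\sup_{x<y}\,(u_0(y)-u_0(x))\min\Big\{1,\ \delta\,\frac{u_0(y)-u_0(x)}{y-x}\Big\}^q.
\end{equation}
Moreover, if $M=\sup u_0-\inf u_0>0$, then for all $t>0$
\begin{equation}\label{est3}
\|u^\ep(t,\cdot)-\us(t,\cdot)\|_\infty\le C\Big(\ep+\frac{M^{3/2}\delta}{\sqrt t}\log\Big(e+\frac{t}{M\delta^2}\Big)\Big).
\end{equation}
\end{thm}

\begin{rem}
For bounded Lipschitz data, and so in the setting of \cite{ps}, we get $\E=O(\ep+\delta^q)$. If $[u_0]_\gamma<\infty$ with $0<\gamma\le q/(q+1)$, the inequality $\min\{1,s\}^q\le s^{\gamma/(1-\gamma)}$ gives $\E=O(\ep+\delta^{\gamma/(1-\gamma)})$. For every continuous datum $\Omega\to0$ as $\delta\to0$, so the convergence is uniform on $[0,+\infty)\times\R$.
\end{rem}

These rates cannot be improved. By Lemma \ref{wave} below, a single dislocation under a small constant stress $\ell$ travels with speed
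\begin{equation}\label{speed}
c(\ell)=c_0\ell+\kappa_q\ell^{q+1}+o(|\ell|^{q+1}),
\end{equation}
where $\kappa_q$ depends on $W$.

\begin{thm}\label{opt}
The following bounds hold for all small $\ep$ and $\delta$, with $c>0$ independent of both.
\begin{itemize}
\item[(i)] For every $W$ and every bounded, non-constant, non-decreasing $u_0$, we have $\E\ge c\ep$.
\item[(ii)] For every $W$ and $0<\gamma<1$, the datum $u_0=\min\{x_+^\gamma,1\}$ gives $\E\ge c(\ep+\delta^{\gamma/(1-\gamma)})$.
\item[(iii)] If $\kappa_q\neq0$, there is $u_0$ with $0\le u_0'\in C_c^\infty(\R)$ such that $\E\ge c(\ep+\delta^q)$.
\end{itemize}
The classical potential $W_0(u)=(1-\cos2\pi u)/(4\pi^2)$ has $\kappa_2\ne0$. There are smooth potentials arbitrarily close to $W_0$ with $\kappa_1\neq0$.
\end{thm}

Thus, for smooth data, the optimal rate is $\ep+\delta$ in the class \eqref{W}, and it is $\ep+\delta^2$ for the classical model. By (ii), the H\"older exponent needed for the rate \eqref{est1} is optimal for every potential.

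The convergence theorem was extended to non-monotone data in \cite{ps2}. Theorem \ref{main} has no such extension: both the rate and the uniformity in time are lost.

\begin{thm}\label{nonmon}
There are $c,C>0$, depending only on $W$, with the following property. For all small $\ep$ and all $\delta\in(0,1]$, each of the following holds for some smooth $u_0:\R\to[0,1]$ depending on $\ep$:
\begin{itemize}
\item[(i)] $|u_0'|\le1$, and $\us-u^\ep\ge c\,\ep|\log\ep|$ on $[1,+\infty)\times\R$;
\item[(ii)] $|u_0'|+|u_0''|\le1$, and $\us-u^\ep\ge c$ on $[e^{C/\ep},+\infty)\times\R$.
\end{itemize}
\end{thm}

We do not prove an upper bound for non-monotone data. Nor do we determine the best power of $\delta$ for smooth data when $\kappa_q=0$.

\subsection{The microscopic variables and the discrete dynamics}\label{micro}
The functions $v(t,x)=\ep^{-1}u^\ep(\ep\delta^2t,\ep\delta x)$ and $\vs(t,x)=\ep^{-1}\us(\ep\delta^2t,\ep\delta x)$ solve, respectively,
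\begin{equation}\label{PN1}
\Res[v]:=\p_tv-\I[v]+W'(v)=0
\end{equation}
and the equation in \eqref{lim}. Their common datum $v_0$ satisfies $[v_0]_\gamma=\ep^{\gamma-1}\delta^\gamma[u_0]_\gamma$. The estimates of Theorem \ref{main} are invariant under this change of variables, so it suffices to prove them for $\ep=\delta=1$.

We shall compare both $v$ and $\vs$ with the discrete dislocation dynamics. In the time variable $s=\nu t$, where $\nu=c_0/\pi$, it reads
\begin{equation}\label{DDD}
\frac{dy_i}{ds}=\sum_{j\ne i}\frac1{y_i-y_j},\qquad y_1(0)<\dots<y_N(0).
\end{equation}

\subsection{Brief review of the literature}
Gonz\'alez and Monneau \cite{gm} derived \eqref{DDD} from \eqref{PN1} for fixed $N$. The use of sums of corrected layers as barriers goes back to them. Collisions are treated in \cite{pv,vmp}. The passage from particles to \eqref{lim} is proved in \cite{fim}, and with annihilation in \cite{vmpp}. Quantitative discrete-to-continuum estimates for equilibria are given in \cite{kvm}. Monneau and Patrizi studied the limit $\ep\to0$ with $\delta=1$ in \cite{mp}, and the low density limit of the effective Hamiltonian in \cite{mp2}. For finitely many fronts in higher dimension see \cite{pva,hp}. The works closest to ours are \cite{ps,ps2}, which treat the joint limit qualitatively.

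The link between \eqref{lim} and the complex Burgers equation is well known \cite{biane,cc}. The points $y_i$ are the zeros of a polynomial evolving by the backward heat flow; see \cite{hhjk} and the references there for their limiting distribution. Estimating Cauchy transforms along complex characteristics, as we do in Section \ref{discsec}, is an idea from the theory of Dyson Brownian motion \cite{hl}. Traveling waves for \eqref{PN1} with an applied stress are studied in \cite{gz,josien}.

\subsection{Organization of the paper}
Section \ref{strat} explains the strategy and Section \ref{prel} collects preliminary results. Section \ref{discsec} compares \eqref{DDD} with \eqref{lim}. The three theorems are proved in Sections \ref{mainsec}, \ref{optsec} and \ref{nonsec}. The lemmas on a single dislocation are proved in Section \ref{lemsec}.

\subsection{Notations}
We write $\jb z=(1+z^2)^{1/2}$, $\HH=\{\Im z>0\}$, $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ and $\mathcal H[f](x)=\frac1\pi PV\int\frac{f(y)}{y-x}dy$. The spaces $X=C^{1,\beta/2}(\R)$ and $Y=C^{0,\beta/2}(\R)$ carry their global norms. We set
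$$\tilde\phi=\phi-\one_{(0,\infty)},\qquad\A=-\I+W''(\phi),\qquad\beta_1=\beta,\qquad\beta_2=2,$$
so that $|W''(u)-\alpha|\le C\operatorname{dist}(u,\Z)^{\beta_q}$. Unless otherwise stated, constants depend only on $W$. They never depend on the number of particles.

\section{Strategy and heuristic of the proofs}\label{strat}

\subsection{From particles to the continuum}
The Cauchy transform of the particles solves the complex Burgers equation with a viscous term. The leading effect of this term on the logarithmic potential is explicit and has bounded imaginary part. As a result, the counting function of the particles stays at bounded distance from $\vs$. This produces the term $\ep$ in \eqref{est1}.

\subsection{From the phase field to particles}
Suppose that the stresses and the inverse gaps are of size $\lambda$. Around each particle we insert the exact traveling wave for the stress acting on it. This gives a supersolution once the velocities are modified by $O(\lambda^{q+1})$.

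Let $\tau=[v_0]_{q/(q+1)}^{q+1}$. The smoothing effect of \eqref{lim} allows us to take $\lambda\simeq(\tau/t)^{1/(q+2)}$. At time $t$ the particles are then misplaced by $t\lambda^{q+1}$, while $\vs$ has slope $O(\lambda)$. The resulting error is $t\lambda^{q+2}\simeq\tau$, independently of $t$. This is the second term in \eqref{est1}.

\subsection{The role of monotonicity}
A sparse periodic array of bumps of height one disappears under \eqref{PN1}. Under \eqref{lim} it leaves a positive level behind. We repeat this on many scales and add up the errors.

\section{Preliminary results}\label{prel}

\subsection{Comparison principles}
For bounded $u_0$, we take $u^\ep$ to be the bounded solution of
\begin{equation}\label{duh}
u^\ep(t)=P_{t/\delta}*u_0-\delta^{-2}\int_0^tP_{(t-s)/\delta}*W'(u^\ep(s)/\ep)\,ds.
\end{equation}
It depends monotonically on $u_0$, and it is the viscosity solution when $u_0$ is uniformly continuous.

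For both \eqref{PN} and \eqref{lim}, a bounded viscosity subsolution which starts below a bounded supersolution stays below it. Moreover, \eqref{lim} has a viscosity solution for data in $C^{1,1}(\R)$. See \cite{jk}, \cite[Proposition 3]{imr} and \cite[Section 3]{ps}. We often use that \eqref{PN1} is invariant under the addition of integers, and \eqref{lim} under the addition of constants.

\subsection{The layer and the traveling waves}
By \cite{csm}, see also \cite[Lemma 3.1]{ps}, problem \eqref{phi} has a unique solution. It belongs to $C^{2,\beta}(\R)$ and satisfies
\begin{equation}\label{phi1}
C^{-1}\jb z^{-2}\le\phi'(z)\le C\jb z^{-2}.
\end{equation}

\begin{lem}\label{tail}
For $|z|\ge1$,
$$\phi'(z)=\frac1{\alpha\pi z^2}+O(|z|^{-2-\beta_q}),\qquad W'(\phi(z))=-\frac1{\pi z}+O(|z|^{-1-q}).$$
\end{lem}

\begin{lem}\label{wave}
There is a $C^1$ map $\ell\mapsto(\psi_\ell,c(\ell))\in X\times\R$, defined near $0$ and vanishing at $0$, such that $\Phi_\ell=\phi+\psi_\ell$ satisfies
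\begin{equation}\label{tw}
c(\ell)\Phi_\ell'=\I[\Phi_\ell]-W'(\Phi_\ell)+\ell,\qquad0\le\Phi_\ell'\le C\jb z^{-2},
\end{equation}
and \eqref{speed} holds. The function $\psi=\p_\ell\psi_\ell|_{\ell=0}$ satisfies
\begin{equation}\label{kappa}
\A\psi=1-c_0\phi',\qquad\kappa_1=-2c_0^2\int_\R\phi'\psi'.
\end{equation}
If $q=2$, the map is smooth, $\psi''$ is bounded, $\psi-1/\alpha=O(\jb z^{-2})$, and there is $\xi\in X$ with $\A\xi=(\alpha-W''(\phi))z$.
\end{lem}

\begin{lem}\label{examples}
The last two assertions of Theorem \ref{opt} hold.
\end{lem}

The proofs of these three lemmas are given in Section \ref{lemsec}.

\subsection{The limit equation}\label{burg}
Let $v_0$ be bounded and non-decreasing, and let $m_0(z)=\int(z-y)^{-1}dv_0(y)$. We use the following result of Biane \cite{biane}. For $s\ge0$ and $z\in\HH$ there is exactly one $\omega=\omega(s,z)\in\HH$ with $\omega+sm_0(\omega)=z$, and
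$$m(s,z):=m_0(\omega)=\int\frac{d\rho_s(y)}{z-y}$$
for a positive measure $\rho_s$ with the same mass as $dv_0$.

Taking imaginary parts in the equation for $\omega$ gives
\begin{equation}\label{sub}
s\int|\omega-y|^{-2}dv_0(y)<1.
\end{equation}
Hence $|sm_0'(\omega)|<1$, the function $\omega$ is smooth, and
\begin{equation}\label{burgers}
\Re\omega_z>0,\qquad\omega_s+m\omega_z=0,\qquad m_s+mm_z=0.
\end{equation}
The function $m$ is constant on the backward characteristic $s'\mapsto z-(s-s')m(s,z)$, which stays in $\HH$ for $0\le s'\le s$. So $\Lambda(s):=\sup_\HH|m(s,\cdot)|$ is non-increasing.

Put $F(s,x)=\inf v_0+\rho_s((-\infty,x])$ and $F_\eta=P_\eta*F$. Then $m(s,x+i\eta)=-\pi(\I[F_\eta]+i\p_xF_\eta)$. Integrating the last equation in \eqref{burgers} from $x=-\infty$ gives
\begin{equation}\label{Feta}
\p_sF_\eta=\frac1{2\pi}\Im m^2=\pi\,\p_xF_\eta\,\I[F_\eta].
\end{equation}
Thus $F_\eta(\nu t,x)$ is a classical solution of \eqref{lim} with datum $P_\eta*v_0$.

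We apply the comparison principle and let $\eta\to0$. It follows that $v_0\mapsto F(s,\cdot)$ preserves order and is a contraction in $L^\infty$, and that $\vs(t,x)=F(\nu t,x)$ when $v_0$ is continuous. For discontinuous data we take this formula as the definition of the solution. We also obtain, for $s>0$,
\begin{equation}\label{Fder}
0\le\p_xF\le\Lambda,\qquad|\p_sF|\le\Lambda\,\p_xF.
\end{equation}

\begin{lem}\label{smooth}
For $0\le\gamma<1$ we have $\Lambda(s)\le C_\gamma\big([v_0]_\gamma\, s^{\gamma-1}\big)^{1/(2-\gamma)}$.
\end{lem}
\begin{proof}
Split $\int|\omega-y|^{-1}dv_0(y)$ at $|\omega-y|=r$. By \eqref{sub},
$$|m|\le\frac rs+\int_r^\infty[v_0]_\gamma(2R)^\gamma\frac{dR}{R^2}.$$
Now choose $r^{2-\gamma}=s[v_0]_\gamma$.
\end{proof}

\section{A discrete approximation of the limit equation}\label{discsec}

Let $y_1,\dots,y_N$ solve \eqref{DDD}, with $N\ge2$. Set
$$F^N(s,x)=\#\{i:y_i(s)\le x\},\qquad d(s)=\min_i(y_{i+1}(s)-y_i(s)).$$
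We recall a standard computation, cf.\ \cite{fim,vmpp}. Let $[y_i,y_{i+1}]$ be a minimal gap and let $r_j$ be its distance from $y_j$. For a.e.\ $s$,
\begin{equation}\label{gap}
d\,d'=2-\sum_{j\ne i,i+1}\frac{d^2}{r_j(r_j+d)}\ge2-2\sum_{k\ge1}\frac1{k(k+1)}=0,
\end{equation}
because the $k$-th neighbor on either side has $r_j\ge kd$. So $d$ is non-decreasing and the solution is global.

\begin{prop}\label{rigid}
Let $F$ be the function of Section \ref{burg} with datum $F^N(0,\cdot)$. Then $|F^N-F|\le C$ on $[0,+\infty)\times\R$, where $C$ is an absolute constant.
\end{prop}
\begin{proof}
All constants $C$ in this proof are absolute. Let $n\ge2$ be a large absolute constant, to be chosen. We may assume $N>n$. We write $z=x+i\eta$. Recall that a holomorphic function on $\HH$ with $|\Im f|\le K$ satisfies $|f^{(k)}|\le C_kK\eta^{-k}$ for $k\ge1$.

\emph{Step 1: the equation for the error.} Let
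$$U^N(s,z)=\sum_j\log(z-y_j(s)),\qquad U(s,z)=U^N(0,z)-\frac12\int_0^sm^2(s',z)\,ds'.$$
Then $U_z=m$. Symmetrizing the sum given by \eqref{DDD}, we find
$$U^N_s=-\frac12\sum_{j\ne k}\frac1{(z-y_j)(z-y_k)}=-\frac12\big((U^N_z)^2+U^N_{zz}\big).$$
By \eqref{Feta}, the difference $D=U^N-U$ satisfies $\Im D=\pi P_\eta*(F-F^N)$.

Let $J=\frac12\log\omega_z$. By \eqref{burgers}, $|\Im J|\le\pi/4$ and $J_s+mJ_z=-m_z/2$. Therefore $E=D-J$ solves
\begin{equation}\label{Eeq}
E_s+mE_z=-\tfrac12(D_z^2+D_{zz}),\qquad E(0,\cdot)=0.
\end{equation}
Define
$$\N(s,z)=-\eta\Im m=\eta\,\p_\eta\Re U=\int\frac{\eta^2\,d\rho_s(y)}{(x-y)^2+\eta^2},$$
and define $\N^N$ in the same way from $U^N$. Both increase with $\eta$, and they grow at most by a factor $4$ when $\eta$ is doubled. Set $\mathcal O_s=\{z\in\HH:\N(s,z)\ge n\}$.

\emph{Step 2: if $s>0$ and $|E(s,\cdot)|\le1$ on $\mathcal O_s$, then $|F-F^N|\le Cn$ at time $s$.} Fix $x$. Since $\rho_s$ has no atoms and $N>n$, there is $\eta$ with $\N(s,x+i\eta)=n$. The segment from $x+i\eta$ to $x+2i\eta$ lies in $\mathcal O_s$. On this segment, $|\Im D|$ and the oscillation of $\Re D$ are at most $C$. Integrating $\p_\eta\Re D=(\N^N-\N)/\eta$ along it gives $\N^N(s,x+i\eta)\le Cn$.

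The function
$$k(y)=\one_{\{y\ge0\}}-\frac12-\frac2\pi\arctan y+\frac1\pi\arctan\frac y2$$
satisfies $|k(y)|\le C\jb y^{-2}$. Hence
$$|F-(2P_\eta-P_{2\eta})*F|(s,x)=\Big|\int k\Big(\frac{x-y}\eta\Big)d\rho_s(y)\Big|\le Cn,$$
and the same bound holds for $F^N$. Together with the bound on $\Im D$, this proves the claim.

\emph{Step 3: under the same hypothesis, $|D_z^2+D_{zz}|\le Cn^{2/3}\eta^{-2}$ on $\mathcal O_s$.} By Step 2, $|\Im E|\le Cn$ on $\HH$, so $|E_{zzz}|\le Cn\eta^{-3}$. Let $z\in\mathcal O_s$ and $h=\eta n^{-1/3}$. Then $|E|\le1$ at $z$, $z+ih$ and $z+2ih$. Taylor's formula gives $|E_z(z)|\le C/h$ and $|E_{zz}(z)|\le C/h^2$. The claim follows because $|J_z|\le C/\eta$ and $|J_{zz}|\le C/\eta^2$.

\emph{Step 4: conclusion.} Fix $S>0$ and consider
$$\mathcal K=\{(s,z):0\le s\le S,\ z\in\mathcal O_s,\ |E(s,z)|\ge1\}.$$
This set is bounded. Indeed, $|\omega-z|\le C\sqrt{NS}$ by Lemma \ref{smooth}, so $E\to0$ as $|z|\to\infty$, uniformly for $s\le S$.

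It also stays away from the real axis. On $\mathcal K$ we have $\N(0,\omega)\ge\N(s,z)\ge2$. Since the $y_j(0)$ are distinct, this forces $\Im\omega\ge\eta_1$ for some $\eta_1>0$. Then $|m|\le N/\eta_1$, and so $\eta\ge n\eta_1/N$.

Thus $\mathcal K$ is compact. If it is not empty, take $(s,z)\in\mathcal K$ with $s$ minimal; then $s>0$. At time $s'<s$, the backward characteristic from $(s,z)$ has height $\eta+(s-s')|\Im m|$ and lies in $\mathcal O_{s'}$. By \eqref{Eeq} and Step 3,
$$|E(s,z)|\le\int_0^s\frac{Cn^{2/3}\,ds'}{(\eta+(s-s')|\Im m|)^2}\le\frac{Cn^{2/3}}{\N(s,z)}\le Cn^{-1/3}.$$
This is a contradiction for large $n$. So $\mathcal K$ is empty, and Step 2 applies at every positive time.
\end{proof}

Now let $v_0$ be continuous, bounded and non-decreasing, with $\inf v_0\in[0,1)$ and $\sup v_0>2$. Let $N$ be the largest integer smaller than $\sup v_0$, and choose $y_i(0)$ with $v_0(y_i(0))=i$. We call the solution of \eqref{DDD} the \emph{particles of $v_0$}. From now on $F$, $m$ and $\Lambda$ refer to $v_0$. Since $|F^N(0,\cdot)-v_0|\le1$, Proposition \ref{rigid} and the contraction property give
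\begin{equation}\label{FN}
|F^N-F|\le C_*
\end{equation}
for an absolute constant $C_*$.

\begin{lem}\label{part}
For $s>0$ we have $1/d(s)\le C(s^{-1/2}+\Lambda(s/2))$. Moreover, if $y_i(s)$ is a particle closest to $x\in\R$, then
$$\Big|\sum_{j\ne i}\frac1{x-y_j(s)}\Big|\le\Lambda(s)+\frac C{d(s)}.$$
\end{lem}
\begin{proof}
Fix an integer $k\ge2C_*+1$. By \eqref{FN} and \eqref{Fder}, the $k$-th neighbor of a gap, if it exists, is at distance at least $1/\Lambda$ from it. If $d\le1/(2k\Lambda)$, the corresponding term in \eqref{gap} is absent or at most half of $1/(k(k+1))$. In that case $d\,d'\ge c>0$. By the monotonicity of $d$ and $\Lambda$, either $d(s)>1/(2k\Lambda(s/2))$, or $d\,d'\ge c$ a.e.\ on $[s/2,s]$. This proves the first claim.

Next, \eqref{FN} and an integration by parts give $|\sum_j(z-y_j)^{-1}-m(s,z)|\le C/d$ when $\Im z=d$. Taking real parts,
$$\Big|\sum_j\frac{x-y_j}{(x-y_j)^2+d^2}\Big|\le\Lambda+\frac Cd.$$
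The $i$-th term is at most $1/d$ in absolute value. For $j\ne i$, the $j$-th term differs from $1/(x-y_j)$ by at most $d^2|x-y_j|^{-3}\le8/(d|i-j|^3)$. Summing over $j$ gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

For later use, we construct supersolutions for particles of either orientation. Let $x_1(t)<\dots<x_N(t)$ be $C^1$ functions on $[0,T]$, and let $b_i\in\{-1,1\}$. Put
$$z_i=b_i(x-x_i(t)),\qquad Z(t,x)=\sum_i\one_{\{z_i>0\}},\qquad\ell_i(t)=\frac1\pi\sum_{j\ne i}\frac{b_j}{x_j-x_i}.$$

\begin{lem}\label{barrier}
There are $B,\lambda_0>0$, depending only on $W$ and with $B\lambda_0\le\frac12$, such that the following holds. Let $\mu\in C^1([0,T])$ be positive, with $|\dot\mu|\le\mu^2$. Let $\lambda=K\mu\le\lambda_0$ for a constant $K\ge1$. Assume that for all $t$ and $i$:
\begin{itemize}
\item[(a)] $x_{i+1}-x_i\ge1/\mu$ and $|\dot x_i|\le\lambda$;
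\item[(b)] $|\sum_{j\ne i}b_j/(x_j-x)|\le\lambda$ whenever $x_i$ is a particle closest to $x$;
\item[(c)] $-b_i\dot x_i\ge c(\ell_i)+B\lambda^q\mu$.
\end{itemize}
Then \eqref{PN1} has a classical supersolution $V$ on $[0,T]\times\R$ with $|V-Z|\le2$. If $q=K=1$, then also
\begin{equation}\label{fine}
\inf_{|y-x|\le1/\mu}Z(t,y)+\lambda\le V(t,x)\le\sup_{|y-x|\le1/\mu}Z(t,y)+B\lambda.
\end{equation}
\end{lem}

We first deduce the theorem, working in the variables of Section \ref{micro}. It is enough to bound $v-\vs$ from above. Indeed, the map $v\mapsto-v(t,-x)$ preserves monotonicity and \eqref{lim}, and it replaces $W$ by $W(-\cdot)$, which has the same $c_0$.

\emph{Step 1: the supersolution.} Let $v_0$ be continuous, and normalize it so that $\inf v_0\in[0,1)$. If $\sup v_0\le2$, then $|v-\vs|\le2$ and there is nothing to prove. Otherwise let $y_i$ be the particles of $v_0$. For $\gamma\in\{0,q/(q+1)\}$ with $[v_0]_\gamma<\infty$, set
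$$a=\frac{1-\gamma}{2-\gamma}\le\frac12,\qquad\tau=\max\big\{1,[v_0]_\gamma^{1/(1-\gamma)}\big\}.$$
Lemma \ref{smooth} gives $\Lambda(s)\le C(\tau/s)^a$. For $s\ge\tau$, both quantities estimated in Lemma \ref{part} are therefore at most $C(\tau/s)^a$. Take $b_i=1$, $t_0=C_2\tau$ and
\begin{gather*}
\lambda(t)=\mu(t)=C_1\Big(\frac\tau{t+t_0}\Big)^a,\qquad h(t)=C_0\int_0^t\lambda^{q+1},\\
x_i(t)=y_i(\nu(t+t_0))-h(t).
\end{gather*}
Then $-\dot x_i=c_0\ell_i+C_0\lambda^{q+1}$.

We choose the constants in order. By \eqref{speed}, there is $C_0$ such that (c) holds whenever $|\ell_i|\le\lambda\le\lambda_0$. Next we take $C_1$ so large that, provided $\nu t_0\ge\tau$, the gap condition and (b) hold and $c_0|\ell_i|\le\lambda/2$. Finally we take $C_2\ge1/\nu$ so large that $\lambda\le\lambda_0$, $C_0\lambda^q\le1/2$ and $|\dot\lambda|\le\lambda^2$. Lemma \ref{barrier} and \eqref{FN} provide, on any time interval $[0,T]$, a supersolution with
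\begin{equation}\label{Vv}
|V(t,x)-\vs(t+t_0,x+h(t))|\le C.
\end{equation}

\emph{Step 2: proof of \eqref{est1}.} Let $\gamma=q/(q+1)$, so that $a=1/(q+2)$. By \eqref{Fder}, $|\p_t\vs|\le C(\tau/t)^{2a}$. Since $2a<1$,
$$|\vs(t+t_0,x)-\vs(t,x)|\le C\tau\qquad\text{for all }t\ge0.$$
In particular, $v_0\le V(0,\cdot)+k$ for an integer $k\le C\tau$. By comparison, \eqref{Vv} and \eqref{Fder},
$$v(t,x)\le\vs(t+t_0,x+h(t))+C\tau\le\vs(t,x)+Ch(t)\lambda(t)+C\tau.$$
As $(q+1)a<1$, we have $h\lambda\le C(t+t_0)\lambda^{q+2}\le C\tau$. This proves \eqref{est1}.

\emph{Step 3: the bound by $\Omega$.} Let $v_0$ be any bounded non-decreasing function. Put $\gamma=q/(q+1)$ and $A=\Omega^{1/(q+1)}$. By \eqref{est2}, $|v_0(x)-v_0(y)|\le\Omega+A|x-y|^\gamma$. The function
$$w_0(x)=\inf_{y\in\R}\big(v_0(x+y)+A|y|^\gamma\big)$$
is therefore non-decreasing and satisfies $[w_0]_\gamma^{q+1}\le\Omega$ and $w_0\le v_0\le w_0+\Omega$. Applying \eqref{est1} to $w_0$ and using comparison, we get $|v-\vs|\le C(1+\Omega)$.

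\emph{Step 4: proof of \eqref{est3}.} Since $|v-\vs|\le M+1$, we may assume $t\ge M\ge1$. Suppose first that $v_0$ is continuous. We use Step 1 with $q=1$ and $\gamma=0$, so that $\tau=M$ and $h(t)\le CM\log(e+t/M)$.

By \eqref{Fder}, $F(s,x+\int_0^s\Lambda)$ is non-decreasing in $s$. Hence $v_0(x)\le\vs(t_0,x+CM)$. We compare $v$ with a translate of $V$ plus a bounded integer and obtain
\begin{align*}
v(t,x)&\le\vs(t+t_0,x+CM+h(t))+C\\
&\le\vs(t,x)+C\frac{M^2}t+C\sqrt{\frac Mt}\,(M+h(t))+C.
\end{align*}
This gives \eqref{est3}.

A general datum lies between $w_0$ and $w_0(\cdot+r)$, where $w_0(x)$ is its average over $[x-r,x]$. At time $t$, the corresponding solutions of \eqref{lim} differ by at most $Cr\sqrt{M/t}$. Letting $r\to0$ completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Lemma \ref{barrier}}
We shall fix large constants $A_1$, $A_2$, $B$ in this order, and then a small $\lambda_0$ with $A_2\lambda_0\le1$. The constants denoted by $C$ or implied by $O(\cdot)$ do not depend on these choices, nor on $K$.

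\emph{Step 1: the field of the other particles.} Set
$$r_i=\sum_{j\ne i}\tilde\phi(z_j),\qquad g_i=\sum_{j\ne i}W'(\phi(z_j)).$$
If $x_i$ is closest to $x$, then $|z_j|\ge|i-j|/(2\mu)$. At such points, \eqref{phi1} and Lemma \ref{tail} give
\begin{equation}\label{field}
\begin{gathered}
g_i=\frac1\pi\sum_{j\ne i}\frac{b_j}{x_j-x}+O(\mu^{q+1}),\qquad|\p_xr_i|\le C\mu^2,\qquad|\p_tr_i|\le C\lambda\mu^2,\\
|g_i-\alpha r_i|\le C\mu^{1+\beta_q},\qquad|\p_x(g_i-\alpha r_i)|\le C\mu^{2+\beta_q}.
\end{gathered}
\end{equation}
By (b), it follows that $|g_i|+|r_i|\le C\lambda$.

Let $\sigma=A_2\lambda^q\mu\le\lambda^q$ and $k_i=\ell_i+\sigma$. We have $|\dot\ell_i|\le C\lambda\mu^2$ and $|\dot\sigma|\le3\mu\sigma$. Using also (c), with $B\ge CA_2$, we get
\begin{equation}\label{ki}
|k_i|\le2\lambda,\qquad|\dot k_i|\le C\lambda^q\mu,\qquad-b_i\dot x_i\ge c(k_i).
\end{equation}

\emph{Step 2: the ansatz.} Fix an even $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. The functions $\chi_i=\chi(\mu z_i)$ have disjoint supports. Define
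$$V_0=\sum_i\phi(z_i)+Q,\qquad Q=\sum_i\chi_iw_i,\qquad w_i=\psi_{k_i}(z_i)-r_i(t,x_i)+p_i\xi(z_i).$$
The term $p_i\xi$ is omitted if $q=1$. If $q=2$, we take
$$p_i=\frac{b_i}{\alpha\pi}\sum_{j\ne i}\frac{b_j}{(x_i-x_j)^2},\qquad\text{so that}\quad|p_i|\le C\mu^2,\quad|\dot p_i|\le C\lambda\mu^3.$$
In both cases $\|w_i\|_X+\|Q\|_X\le C\lambda$ and $|\p_tQ|\le C\lambda^2$. If $q=2$, then \eqref{field} and Lemma \ref{wave} give the more precise bounds
\begin{equation}\label{wi}
\|w_i-\ell_i(\psi(z_i)-1/\alpha)\|_X\le C\lambda^2,\qquad|w_i|\le C\lambda\jb{z_i}^{-2}+C\lambda^2.
\end{equation}
Now fix $(t,x)$, let $x_i$ be a particle closest to $x$, and write $z=z_i$.

\emph{Step 3: if $|z|\ge1/(8\mu)$, then $|\Res[V_0]|\le C\lambda^q$.} We first claim that $|Q|+|\I[Q]|\le C\lambda^q$ at $x$. This is clear for $q=1$.

For $q=2$, by \eqref{wi} it suffices to consider $Q_1=\sum_j\ell_j\chi_j(\psi(z_j)-1/\alpha)$. We split the integral defining $\I[Q_1](x)$ into three parts.
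\begin{itemize}
\item Since $|\p_{xx}Q_1|\le C\lambda$, the set $|y-x|\le\mu$ contributes $O(\lambda\mu)$.
\item On each interval $|y-x_j|\le1/(16\mu)$ we have $\int|Q_1|\le C\lambda$. These intervals together contribute $O(\lambda\mu^2)$.
\item Outside these intervals $|Q_1|\le C\lambda\mu^2$, so the rest contributes $O(\lambda\mu)$.
\end{itemize}
This proves the claim.

By the claim and \eqref{field}, both $\I[V_0]$ and $W'(V_0)$ are equal to $\alpha(\tilde\phi(z)+r_i)+O(\lambda^q)$. Since $\p_tV_0=O(\lambda^2)$, the bound on $\Res[V_0]$ follows.

\emph{Step 4: if $|z|\le1/(8\mu)$, then $\Res[V_0]\ge\sigma-C\lambda^q\mu\jb z^{1-\beta}$.} Near $(t,x)$ we have, up to an integer,
$$V_0=\Phi_{k_i}(z)+e+p_i\xi(z),\qquad e:=r_i(t,x)-r_i(t,x_i)=O(\mu^2|z|).$$
By \eqref{field} and \eqref{ki}, $\p_tV_0=-b_i\dot x_i\Phi'_{k_i}(z)+O(\lambda^q\mu)$.

The function $Q-w_i$ vanishes for $|z_i|\le1/(4\mu)$. It is $O(\lambda)$ everywhere, and for $q=2$ it is controlled by \eqref{wi}. Hence $\I[Q-w_i](x)=O(\lambda^q\mu)$. Also, by \eqref{field},
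$$g_i=\ell_i+\alpha e+O(\mu^{q+1}+\mu^{2+\beta_q}|z|).$$
Therefore
$$\I[V_0]=\I[\Phi_{k_i}](z)+p_i\I[\xi](z)+\ell_i+\alpha e+O(\lambda^q\mu\jb z^{1-\beta}).$$
Using \eqref{tw}, we arrive at
\begin{gather*}
\Res[V_0]=(-b_i\dot x_i-c(k_i))\Phi_{k_i}'+\sigma+\Theta+O(\lambda^q\mu\jb z^{1-\beta}),\\
\Theta:=W'(\Phi_{k_i}+e+p_i\xi)-W'(\Phi_{k_i})-\alpha e-p_i\I[\xi].
\end{gather*}
The first term is non-negative by \eqref{ki}. The two arguments of $W'$ in $\Theta$ are $\phi(z)+O(\lambda)$, so they lie within $C(\jb z^{-1}+\lambda)$ of an integer.

If $q=1$, we use $\mu|z|\le1$ and $\mu\le\lambda$ to get
$$|\Theta|\le C\mu^2|z|(\jb z^{-\beta}+\lambda^\beta)\le C\lambda\mu\jb z^{1-\beta}.$$

If $q=2$, then $|W'''(u)|\le C\operatorname{dist}(u,\Z)$. Replacing the difference of the values of $W'$ by $W''(\phi)(e+p_i\xi)$ thus costs at most $C\lambda(\jb z^{-1}+\lambda)\mu^2\jb z\le C\lambda^2\mu$. The equation for $\xi$ then yields
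$$\Theta=(W''(\phi)-\alpha)(e-p_iz)+O(\lambda^2\mu).$$
By Lemma \ref{tail}, $e-p_iz=O(\mu^3\jb z^2)$. Since $W''(\phi)-\alpha=O(\jb z^{-2})$, we conclude that $\Theta=O(\lambda^2\mu)$.

\emph{Step 5: absorbing the errors.} Let $V=V_0+A_1\lambda^q\mu G$, where
$$G=\sum_j\chi_j\jb{z_j}^{1-\beta}+\frac1\mu\Big(1-\sum_j\chi_j\,(1-\mu^2z_j^2)\Big).$$
The first summand has bounded second derivative and bounded seminorm $[\,\cdot\,]_{1-\beta}$. The second is $O(1/\mu)$ and has second derivative $O(\mu)$. Hence $|\I[G]|\le C$. Moreover, $0\le G\le C/\mu$ and $|\p_t(\lambda^q\mu G)|\le C\lambda^q\mu$. It follows that
$$\Res[V]\ge\Res[V_0]+W'(V)-W'(V_0)-CA_1\lambda^q\mu.$$
There is $R_0$, depending only on $W$, such that $W''\ge\alpha/2$ on $[V_0,V]$ when $|z|\ge R_0$ and $\lambda_0$ is small. We distinguish three cases.
\begin{itemize}
\item If $|z|\ge1/(8\mu)$, then $G\ge1/(64\mu)$. So $\Res[V]\ge\lambda^q(\alpha A_1/128-C-CA_1\mu)$, which is positive for $A_1$ large and $\lambda_0$ small.
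\item If $R_0\le|z|\le1/(8\mu)$, then $G=\jb z^{1-\beta}+\mu z^2$. For $A_1$ large, the term $W'(V)-W'(V_0)$ absorbs the error of Step 4, and $\Res[V]\ge(A_2-CA_1)\lambda^q\mu$.
\item If $|z|\le R_0$, then $G\le C$, and again $\Res[V]\ge(A_2-CA_1)\lambda^q\mu$.
\end{itemize}
Thus $V$ is a supersolution for $A_2$ large. Clearly $|V-Z|\le2$ for $\lambda_0$ small.

It remains to check \eqref{fine} when $q=K=1$. If $|z|\ge1/(8\mu)$, then $(A_1/64-C)\lambda\le V-Z\le CA_1\lambda$. If $|z|\le1/(8\mu)$, let $n$ and $n+1$ be the values of $Z$ on the two sides of $x_i$. Then $V=n+\phi(z)+A_1\lambda^2G+O(\lambda)$, and by \eqref{phi1}
$$1+CA_1\lambda\ge\phi(z)+A_1\lambda^2G\ge c\jb z^{-1}+A_1\lambda^3\jb z^2\ge cA_1^{1/3}\lambda.$$
In both cases \eqref{fine} holds for $A_1$ and $B$ large.\qed

\section{Optimality: proof of Theorem \ref{opt}}\label{optsec}

In view of Lemma \ref{examples}, only (i)--(iii) need proof. Once (i) is known, it suffices to prove (ii) and (iii) with an additional term $-C\ep$ on the right-hand side.

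\subsection{Proof of (i)}
Here constants may depend on $u_0$. Fix $a$ with $W'(a)\ne0$, and let $t_1=1/(\ep\delta^2)$. For small $\ep$ there is $x_1$ with $\vs(t_1,x_1)\in a+\Z$. For $|t-t_1|\le1$, Lemma \ref{smooth} with $\gamma=0$ gives $\Lambda(\nu t)\le C\delta$. So $\p_x\vs$, $\p_t\vs$ and $\I[\vs]$ are $O(\delta)$ there.

Let $\varphi\ge0$ be a fixed test function of mass one, supported in the unit ball and then translated to $(t_1,x_1)$. By \eqref{PN1},
$$\iint W'(v)\varphi=\iint v\,(\p_t\varphi+\I[\varphi]).$$
Replacing $v$ by $\vs$ on both sides, we get $|W'(a)|\le C\E/\ep+C\delta$. This proves (i).

\subsection{Proof of (ii)}
Here constants may depend on $\gamma$. Let $\theta>0$ be small, and define $r$ and $t$ by $r^{1-\gamma}=\theta\delta$ and $t=\delta r$. We have $P_r\ge1/(2\pi r)$ on $[-r,r]$, and $t/\delta^2=\theta r^\gamma$. So \eqref{duh} gives
$$u^\ep(t,r)-u^\ep(t,0)\ge\Big(\frac1{2\pi}-C\theta\Big)r^\gamma.$$
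On the other hand, by Lemma \ref{smooth} and \eqref{Fder},
$$\us(t,r)-\us(t,0)\le Cr\,t^{-\frac{1-\gamma}{2-\gamma}}=C\theta^{\frac{1-\gamma}{2-\gamma}}r^\gamma.$$
For a fixed small $\theta$ we obtain $\E\ge c\,\delta^{\gamma/(1-\gamma)}$.

\subsection{Proof of (iii)}
Write $\kappa=\kappa_q$. The reflection $v\mapsto-v(t,-x)$ changes $c(\ell)$ into $-c(-\ell)$. So if $q=1$ we may assume $\kappa<0$.

Let $u_0'$ be smooth and even, with $0<u_0'\le1$ in $(-1,1)$ and $u_0'=0$ elsewhere. Let $m_0$ be its Cauchy transform, and let
$$\Lambda_0=\sup_\HH|m_0|=\pi\max_\R|\I[u_0]+iu_0'|.$$
Since $\mathcal H[\one_{(-1,1)}]$ is unbounded, we can make $\Lambda_0$ as large as we wish by taking $u_0'$ close to $\one_{(-1,1)}$. The function $\I[u_0]$ is odd, and its modulus decreases away from $[-1,1]$. So there is $x_*\in(-1,1)$ such that $\ell_*=\I[u_0](x_*)$ satisfies
$$|\ell_*|\ge\Lambda_0/4,\qquad\kappa\ell_*^{q+1}<0.$$
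We shall use the tangent line inequality
\begin{equation}\label{tangent}
\kappa\ell^{q+1}\le\kappa\big((q+1)\ell_*^q\ell-q\ell_*^{q+1}\big)\qquad\text{for }|\ell|\le2|\ell_*|.
\end{equation}
It holds because the left side minus the right side is $\kappa(\ell-\ell_*)^2(\ell+2\ell_*)^{q-1}$.

In microscopic variables, the particles of $v_0$ have $d\ge1/\delta$, and $\Lambda\le\delta\Lambda_0$. For large $\Lambda_0$, Lemma \ref{part} gives $|\ell_i|\le\delta(\Lambda_0+C)/\pi\le2\delta|\ell_*|$. We apply Lemma \ref{barrier} with $b_i=1$, $\mu=\delta$, $\lambda=C\Lambda_0\delta$ and
\begin{gather*}
x_i(t)=y_i\big(\nu(1+b\delta^q)t\big)-a\delta^{q+1}t,\\
c_0b=(q+1)\kappa\ell_*^q,\qquad a=C_1\Lambda_0^q-q\kappa\ell_*^{q+1}.
\end{gather*}
For small $\delta$, conditions (a) and (b) hold. Condition (c) follows from \eqref{speed} and from \eqref{tangent} with $\ell=\ell_i/\delta$, for a suitable $C_1$ depending only on $W$. By comparison and \eqref{FN}, in the original variables we obtain
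\begin{equation}\label{shift}
u^\ep(t,x)\le\us\big((1+b\delta^q)t,\,x+a\delta^qt\big)+C\ep.
\end{equation}

Fix $u_0$ with $\Lambda_0$ so large that $c_0b\ell_*+a=\kappa\ell_*^{q+1}+C_1\Lambda_0^q<0$. Since $m_0$ and $m_0'$ are bounded on $\HH$, the solution of $m=m_0(z-sm)$ is Lipschitz in $(s,z)$ for small $s$. Hence $\us$ is $C^1$ for small times, up to $t=0$. At $(0,x_*)$,
$$b\,\p_t\us+a\,\p_x\us=u_0'(x_*)(c_0b\ell_*+a)<0.$$
The left-hand side is still negative at $(t_*,x_*)$ for some fixed $t_*>0$. Then \eqref{shift} gives $u^\ep(t_*,x_*)\le\us(t_*,x_*)-c\delta^q+C\ep$.\qed

\section{Non-monotone data: proof of Theorem \ref{nonmon}}\label{nonsec}

We use the microscopic variables, with $q=1$. Let $\Sigma(x)=\sum_{j=0}^n\one_{\{|x|\ge2^j\}}$. No constant below depends on $n$.

The first lemma says that an isolated bump disappears. To avoid following the collision we use an asymmetric barrier, in the spirit of \cite{pv}.

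\begin{lem}\label{die}
There are $\theta,\eta_0\in(0,\frac1{16})$ and $T,L_*>0$ such that the following holds for $L\ge L_*$. If $v$ solves \eqref{PN1} and
$$v(0,x)\le\eta_0+\one_{\{|x|\le4\theta L\}}+\Sigma\big(4x/(3L)\big),$$
then $v(TL^2,x)\le\eta_0$ for $|x|\le L/2$.
\end{lem}
\begin{proof}
We take $\theta$ small and then $L$ large, and we may assume $\lambda_0<1/8$. Let $w=4\theta L$ and $\varsigma=c_0/(26\pi w)$, and define $T$ by $TL^2=4w/\varsigma$. Set $\eta_0=\lambda_0/2$ and
$$\lambda=\mu=\frac1{t+2/\lambda_0}+\frac{C_1}w,\qquad h(t)=B\int_0^t\lambda^2,$$
with $C_1\ge2$ large. Then $|\dot\mu|\le\mu^2$, and $h$ is bounded on $[0,TL^2]$ independently of $L$.

We use a dipole located at $-2w+\varsigma t-h$ and $10w-\varsigma t+h$, with orientations $+1$ and $-1$. We add outer particles at $\pm(\frac7{10}2^jL-\varsigma t-h)$, $0\le j\le n$, with orientations $\pm1$.

The $j$-th outer particles are at distance at least $c2^jL$ from all other particles. Hence (a) and (b) of Lemma \ref{barrier} hold for $C_1$ large. For the outer particles $|\ell_i|\le C/L$, so $c(\ell_i)\le\varsigma$. For the dipole $-C/w\le\ell_i\le-1/(13\pi w)+C/L$, so $c(\ell_i)\le-\varsigma$. This gives (c).

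Now $Z-1$ is the indicator function of the dipole interval plus a staircase, and $1/\mu\le w/2$. By \eqref{fine}, $v\le V-1$ at time $0$, and hence on $[0,TL^2]$. At the final time the dipole interval is $[2w-h,6w+h]$. So \eqref{fine} gives $v\le B\lambda(TL^2)\le\eta_0$ on $[-L/2,0]$. The reflection $x\mapsto-x$ gives the same bound on $[0,L/2]$.
\end{proof}

\begin{lem}\label{spread}
With $\theta$ as above, there are $K\ge1$ and $T',\eta_1>0$ such that the following holds for every $L>0$. If $\vs$ solves the equation in \eqref{lim} and
$$\vs(0,x)\ge\one_{\{|x|\le\theta L\}}-\Sigma\big(x/(KL)\big),$$
then $\vs(T'L^2,x)\ge\eta_1$ for $|x|\le L/2$.
\end{lem}
\begin{proof}
By scaling we may take $L=1$. Let $f(y)=(1-y^2)_+^3$. The function $\I[f]$ is continuous, and it is positive at $\pm1$. So there are $\varsigma>0$ small and $k>0$ large such that
\begin{equation}\label{f}
\varsigma(|f'|-kf)\le c_0|f'|(\I[f]-\varsigma)\quad\text{on }\R.
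\end{equation}
Let $h=(\theta/r)^k$, where $r$ solves $\dot r=\varsigma h/r$ with $r(0)=\theta$. Define $T'$ by $r(T')=1$.

Let $\Psi_0$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,+\infty)$. For $K\ge4(T'+1)$ and $t\le T'$, set
$$\underline v=h(t)f\Big(\frac x{r(t)}\Big)-\Psi,\qquad\Psi=\sum_{j=0}^n\Psi_0\Big(\frac{|x|+t}{2^jK}\Big).$$
Then $\Psi=0$ for $|x|\le1$, and $|\I[\Psi]|\le C/K\le\min\{\varsigma\theta^k,1/c_0\}$ for $K$ large.

For $|x|\le r$, \eqref{f} gives
$$\p_t\underline v\le\varsigma\frac{h^2}{r^2}(|f'|-kf)\le c_0|\p_x\underline v|\,\I[\underline v].$$
For $|x|>r$ we have $\p_t\underline v=-|\p_x\underline v|$ and $c_0\I[\underline v]\ge-1$. So $\underline v$ is a subsolution, and it starts below $\vs$. The claim follows with $\eta_1=\theta^kf(1/2)$.
\end{proof}

We now prove the theorem. Let $g:\R\to[0,1]$ be smooth and $1$-periodic, with $g=1$ within distance $2\theta$ of $\Z$ and $g=0$ beyond distance $3\theta$. For a large constant $R$ and $r\in\{\ep,1\}$, let
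$$u_0(x)=\ep\sum_{k=1}^ng\Big(\frac x{R^kr}\Big).$$
Then $v_0=\sum_kg(\cdot/L_k)$, where $L_k=R^kr/(\ep\delta)\ge L_*$. Put
$$E_j(a)=\{x:\operatorname{dist}(x,L_j\Z)\le a\},\qquad a_{k,j}=2K\sum_{i=1}^k2^{j-i}L_i.$$
For $R$ large, $a_{k,j}\le\theta L_j$ whenever $k<j$. Let $t_k=\sum_{i=1}^kL_i^2$. We claim that for $0\le k\le n$,
\begin{equation}\label{ind}
\begin{split}
v(Tt_k,\cdot)&\le\eta_0+\sum_{j=k+1}^n\one_{E_j(3\theta L_j+a_{k,j})},\\
\vs(T't_k,\cdot)&\ge k\eta_1+\sum_{j=k+1}^n\one_{E_j(2\theta L_j-a_{k,j})}.
\end{split}
\end{equation}
This is clear for $k=0$. Assume it for $k-1$. Fix $x$, and let $x_*$ be a closest point of $L_k\Z$.

For the first inequality, consider $j>k$. If $x\in E_j(3\theta L_j+a_{k,j})$, we bound the $j$-th indicator function at stage $k-1$ by the constant $1$. Otherwise that function vanishes within distance $K2^{j-k}L_k$ of $x_*$. It is then bounded by the term of index $j-k$ in $\Sigma(4(\cdot-x_*)/(3L_k))$. The $k$-th indicator function is bounded by $\one_{\{|\cdot-x_*|\le4\theta L_k\}}$ plus the term of index $0$. After subtracting an integer, Lemma \ref{die} centered at $x_*$ gives the first inequality at $x$.

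For the second inequality, again let $j>k$. If $x\notin E_j(2\theta L_j-a_{k,j})$, we bound the $j$-th indicator function at stage $k-1$ from below by $0$. Otherwise it equals $1$ within distance $K2^{j-k}L_k$ of $x_*$. It is then at least $1$ minus the term of index $j-k$ in $\Sigma((\cdot-x_*)/(KL_k))$. The $k$-th indicator function is at least $\one_{\{|\cdot-x_*|\le\theta L_k\}}$. So Lemma \ref{spread} applies, and \eqref{ind} is proved.

Taking $k=n$ and comparing with constant solutions, we obtain
$$\us-u^\ep\ge(n\eta_1-1)\ep\qquad\text{for all }x\in\R\text{ and }t\ge CR^{2n}r^2/\ep.$$
For (i), take $r=\ep$ and the largest $n$ with $CR^{2n}\ep\le1$. For (ii), take $r=1$ and $n=\lfloor1/\ep\rfloor$. The stated bounds on $u_0$ and its derivatives hold for $R$ large and $\ep$ small.\qed

\section{Proofs of Lemmas \ref{tail}, \ref{wave} and \ref{examples}}\label{lemsec}

By the Schauder estimates for the half Laplacian \cite{sil}, $\alpha-\I:X\to Y$ is an isomorphism. Its inverse is convolution with the positive integrable kernel
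$$\Gamma(z)=\int_0^\infty e^{-\alpha t}P_t(z)\,dt=\frac1{\pi\alpha^2z^2}+O(z^{-4}).$$

\subsection{Proof of Lemma \ref{tail}}
Since $\A\phi'=0$, we have $\phi'=\Gamma*f$, where
$$f=(\alpha-W''(\phi))\phi'=O(\jb z^{-2-\beta_q}),\qquad\int_\R f=\alpha.$$
If $q=2$, then $\phi'$ and $f$ are even, by the uniqueness of $\phi$.

In $\int\Gamma(z-y)f(y)\,dy$, the set $|y|>|z|/2$ contributes $O(|z|^{-2-\beta_q})$. For $|y|\le|z|/2$ we have $\Gamma(z-y)=1/(\pi\alpha^2z^2)+O(\jb y|z|^{-3})$. After symmetrizing in $y$, this error becomes $O(\jb y^2z^{-4})$. Integrating gives the expansion of $\phi'$ in both cases.

Hence $g=\phi'-P_{1/\alpha}$ is Lipschitz and $O(\jb z^{-2-\beta_q})$, and its moments of order less than $q$ vanish. So $\mathcal H[g](z)=z^{-q}\mathcal H[h](z)$, where $h(y)=y^qg(y)=O(\jb y^{-1-\beta})$.

In $\mathcal H[h](z)$, the set $|y-z|>|z|/2$ contributes $O(1/|z|)$. On its complement $|h|\le C|z|^{-1-\beta}$ and $|h'|\le C|z|^q$, so the principal value there is $O(|z|^{-1-\beta}\log(2|z|))$. Therefore
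$$W'(\phi(z))=\mathcal H[\phi'](z)=-\frac z{\pi(z^2+\alpha^{-2})}+O(|z|^{-1-q}),$$
which is the second expansion.\qed

\subsection{Proof of Lemma \ref{wave}}
We use the following maximum principle. Let $w\in X$ be non-negative on $[-R,R]$. Suppose that $cw'-\I[w]+a(z)w\ge0$ and $a\ge\alpha/2$ outside this interval. Then $w\ge0$ on $\R$. To see this, evaluate the inequality at a negative minimum of $w+\varsigma\jb z^{1/2}$ and let $\varsigma\to0$.

\emph{Step 1: the linearized operator.} The function $W''(\phi)-\alpha$ belongs to $C^{0,\beta}$ and vanishes at infinity. Multiplication by it is therefore compact from $X$ to $Y$, and $\A:X\to Y$ is Fredholm of index zero.

Suppose $\A w=0$. For $R$ large, let $k=\max_{[-R,R]}w/\phi'$. By the maximum principle $k\phi'-w\ge0$. At a zero of this function, the equation gives $\I[k\phi'-w]=0$, so $w=k\phi'$. Thus $\phi'$ spans the kernel.

Next, pair the identity $P_t*\phi'-\phi'=\int_0^tP_s*(W''(\phi)\phi')\,ds$ with any $w\in X$, divide by $t$, and let $t\to0$. This gives $\int\phi'\A w=0$. So the range of $\A$ is $\{f\in Y:\int f\phi'=0\}$, and
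\begin{equation}\label{iso}
(w,c)\mapsto\A w+c\phi'
\end{equation}
is an isomorphism from $\{w\in X:w(0)=0\}\times\R$ onto $Y$.

\emph{Step 2: existence and decay.} By interpolation between $C^0$ and $C^{0,\beta}$, the map $w\mapsto W''(\phi+w)$ is continuous from $X$ to $Y$. Hence
$$(w,c,\ell)\mapsto c(\phi'+w')-\I[w]+W'(\phi+w)-W'(\phi)-\ell$$
is $C^1$ with values in $Y$. The implicit function theorem provides $\psi_\ell$ and $c(\ell)$, locally unique under the condition $\psi_\ell(0)=0$.

For $0<h\le1$, the quotient $w=(\Phi_\ell(\cdot+h)-\Phi_\ell)/h$ solves $cw'-\I[w]+aw=0$, with $a\ge\alpha/2$ outside a fixed interval $[-R,R]$. On that interval $0<w\le C$ for small $\ell$. We compare $w$ with $0$ and with a multiple of $P_\rho$ for a large $\rho$, using $|P_\rho'|+|\I[P_\rho]|\le2P_\rho/\rho$. This proves the bounds in \eqref{tw}.

\emph{Step 3: the speed.} We now know that $W'(\Phi_\ell)-\ell=\mathcal H[\Phi_\ell']-c\Phi_\ell'\in L^2$. So the limits of $\Phi_\ell$ at $\pm\infty$ are the roots of $W'=\ell$ near $0$ and $1$, and they differ by $1$. Multiplying \eqref{tw} by $\Phi_\ell'$ and integrating gives $c(\ell)\int(\Phi_\ell')^2=\ell$. By dominated convergence,
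$$\int(\Phi_\ell')^2=\frac1{c_0}+\int\psi_\ell'(\Phi_\ell'+\phi')=\frac1{c_0}+2\ell\int\psi'\phi'+o(\ell).$$
This proves \eqref{speed} for $q=1$ and the formula for $\kappa_1$. Differentiating \eqref{tw} at $\ell=0$ gives the equation for $\psi$.

\emph{Step 4: the case $q=2$.} The map in Step 2 is now smooth. The function $1-\Phi_\ell(-z)$ solves \eqref{tw} with speed $-c(\ell)$ and stress $-\ell$. So $c$ is odd, and \eqref{speed} follows.

Next, $\psi-1/\alpha=\Gamma*[(\alpha-W''(\phi))\psi-c_0\phi']$. The bracket belongs to $X$ and is $O(\jb z^{-2})$, which gives the claims on $\psi$. Finally, $(\alpha-W''(\phi))z$ is bounded, Lipschitz and odd. By Step 1 it lies in the range of $\A$.\qed

\subsection{Proof of Lemma \ref{examples}}
For $W_0$ the traveling waves are explicit and classical. If $\sin a=2\pi\ell$, substitution shows that $\frac12+\frac a{2\pi}+\frac1\pi\arctan(z\cos a)$ solves \eqref{tw} with speed $\tan a$. By local uniqueness, $c(\ell)=2\pi\ell(1-4\pi^2\ell^2)^{-1/2}$. So $c_0=2\pi$ and $\kappa_2=4\pi^3$.

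To perturb $W_0$, we use the variable $\vartheta=2\arctan z$, for which $d\vartheta/dz=1+\cos\vartheta$ and $\I[\vartheta]=-\sin\vartheta$. By conformal invariance, $\I=-(1+\cos\vartheta)|D|$ on smooth $2\pi$-periodic functions of $\vartheta$, where $|D|e^{ik\vartheta}=|k|e^{ik\vartheta}$. For small $s$, let
$$g=3\sin2\vartheta+\sin3\vartheta,\qquad\phi_s=\frac12+\frac1{2\pi}\Big(\vartheta+s\int_{-\pi}^\vartheta g\Big).$$
Then $\I[\phi_s]$ is a smooth periodic function of $\vartheta$ which vanishes at $\pm\pi$. Define $W_s$ by $W_s'(\phi_s)=\I[\phi_s]$ and $W_s(0)=0$.

Since $\int\phi_s'\I[\phi_s]\,dz=0$, the function $W_s$ is smooth and $1$-periodic. Moreover $W_s'(0)=0$, and $W_s\to W_0$ in $C^\infty$ as $s\to0$. So $W_s$ satisfies \eqref{W}, and its layer is a translate of $\phi_s$.

From $2\pi\phi_s'=(1+\cos\vartheta)(1+sg)$ we compute $c_0=2\pi+O(s^2)$ and
$$W_s''(\phi_s)=\frac{\I[\phi_s']}{\phi_s'}=-\frac{|D|[(1+\cos\vartheta)(1+sg)]}{1+sg}.$$
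Let $\A_s$ be the linearized operator at $\phi_s$, and let $\psi$ be the function of Lemma \ref{wave} for $W_s$, translated accordingly. With errors measured in $Y$,
\begin{align*}
\A_s(\psi-1)&=1-c_0\phi_s'-W_s''(\phi_s)\\
&=s\big((|D|-2)[(1+\cos\vartheta)g]+g\big)+O(s^2)\\
&=s\big(-\tfrac32\sin\vartheta+3\sin2\vartheta+\tfrac72\sin3\vartheta+\sin4\vartheta\big)+O(s^2).
\end{align*}
Since $\A_0=(1+\cos\vartheta)|D|-\cos\vartheta$, the last bracket equals $\A_0\zeta$, where
$$\zeta=-2\sin\vartheta+\sin2\vartheta+\sin3\vartheta.$$
The inverses of the maps \eqref{iso} are uniformly bounded for small $s$. So $\psi=1+s\zeta+k\phi_s'+O(s^2)$ in $X$, for some $k\in\R$. The term $k\phi_s'$ does not contribute to the integral in \eqref{kappa}, and
$$\int_\R\phi_s'\psi'\,dz=\frac s{2\pi}\int_{-\pi}^\pi(1+\cos\vartheta)\,\p_\vartheta\zeta\,d\vartheta+O(s^2)=-s+O(s^2).$$
Hence $\kappa_1=8\pi^2s+O(s^2)$, which is non-zero for small $s\ne0$.\qed

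\begin{thebibliography}{99}

\bibitem{biane}{\sc P. Biane}, On the free convolution with a semi-circular distribution, {\em Indiana Univ. Math. J.}, {\bf 46} (1997), 705-718.

\bibitem{csm}{\sc X. Cabr\'e and J. Sol\`a-Morales}, Layer solutions in a half-space for boundary reactions, {\em Comm. Pure Appl. Math.}, {\bf 58} (2005), 1678-1732.

\bibitem{cc}{\sc A. Castro and D. C\'ordoba}, Global existence, singularities and ill-posedness for a nonlocal flux, {\em Adv. Math.}, {\bf 219} (2008), 1916-1936.

\bibitem{fim}{\sc N. Forcadel, C. Imbert and R. Monneau}, Homogenization of some particle systems with two-body interactions and of the dislocation dynamics, {\em Discrete Contin. Dyn. Syst.}, {\bf 23} (2009), 785-826.

\bibitem{gm}{\sc M. Gonz\'alez and R. Monneau}, Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one, {\em Discrete Contin. Dyn. Syst.}, {\bf 32} (2012), 1255-1286.

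\bibitem{gz}{\sc C. Gui and M. Zhao}, Traveling wave solutions of Allen-Cahn equation with a fractional Laplacian, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 32} (2015), 785-812.

\bibitem{hhjk}{\sc B. C. Hall, C.-W. Ho, J. Jalowy and Z. Kabluchko}, Zeros of random polynomials undergoing the heat flow, arXiv:2308.11685.

\bibitem{hp}{\sc E. Hasani and S. Patrizi}, Interacting fronts in the strongly nonlocal Allen-Cahn equation, arXiv:2609.35666.

\bibitem{H}{\sc A. K. Head}, Dislocation group dynamics III. Similarity solutions of the continuum approximation, {\em Phil. Magazine}, {\bf 26} (1972), 65-72.

\bibitem{hl}{\sc J. Huang and B. Landon}, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, {\em Probab. Theory Related Fields}, {\bf 175} (2019), 209-253.

\bibitem{imr}{\sc C. Imbert, R. Monneau and E. Rouy}, Homogenization of first order equations with $u/\epsilon$-periodic Hamiltonians. Part II: application to dislocations dynamics, {\em Comm. Partial Differential Equations}, {\bf 33} (2008), 479-516.

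\bibitem{jk}{\sc E. R. Jakobsen and K. H. Karlsen}, Continuous dependence estimates for viscosity solutions of integro-PDEs, {\em J. Differential Equations}, {\bf 212} (2005), 278-318.

\bibitem{josien}{\sc M. Josien}, Mathematical properties of the Weertman equation, arXiv:1709.06878.

\bibitem{kvm}{\sc M. Kimura and P. van Meurs}, Quantitative estimate of the continuum approximations of interacting particle systems in one dimension, arXiv:2002.11876.

\bibitem{vmp}{\sc P. van Meurs and S. Patrizi}, Discrete dislocations dynamics with annihilation as the limit of the Peierls-Nabarro model in one dimension, arXiv:2209.06709.

\bibitem{vmpp}{\sc P. van Meurs, M. A. Peletier and N. Po\v{z}\'ar}, Discrete-to-continuum convergence of charged particles in 1D with annihilation, {\em Arch. Ration. Mech. Anal.}, {\bf 246} (2022), 241-297.

\bibitem{mp}{\sc R. Monneau and S. Patrizi}, Homogenization of the Peierls-Nabarro model for dislocation dynamics, {\em J. Differential Equations}, {\bf 253} (2012), 2064-2105.

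\bibitem{mp2}{\sc R. Monneau and S. Patrizi}, Derivation of Orowan's law from the Peierls-Nabarro model, {\em Comm. Partial Differential Equations}, {\bf 37} (2012), 1887-1911.

\bibitem{ps}{\sc S. Patrizi and T. Sangsawang}, From the Peierls-Nabarro model to the equation of motion of the dislocation continuum, {\em Nonlinear Anal.}, {\bf 202} (2021), 112096.

\bibitem{ps2}{\sc S. Patrizi and T. Sangsawang}, Derivation of the 1-D Groma-Balogh equations from the Peierls-Nabarro model, arXiv:2209.04532.

\bibitem{pv}{\sc S. Patrizi and E. Valdinoci}, Relaxation times for atom dislocations in crystals, {\em Calc. Var. Partial Differential Equations}, {\bf 55} (2016), no. 3.

\bibitem{pva}{\sc S. Patrizi and M. Vaughan}, The discrete dislocation dynamics of multiple dislocation loops, arXiv:2406.14793.

\bibitem{sil}{\sc L. Silvestre}, Regularity of the obstacle problem for a fractional power of the Laplace operator, {\em Comm. Pure Appl. Math.}, {\bf 60} (2007), 67-112.

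\end{thebibliography}
\end{document}
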